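\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\def\C{\mathbb{C}}\def\PP{\mathbb{P}}\def\cO{\mathcal{O}}\def\cN{\mathcal{N}}
\def\fq{\mathfrak{q}}\def\fa{\mathfrak{a}}\def\cf{C_{n,r}}\def\ep{\varepsilon}\def\ff{\mathbf{f}}

\title{A multiplicative gap in Durfee's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\mu$, $p_g$ and $m$ be the Milnor number, the geometric genus and the multiplicity of an isolated
hypersurface singularity of dimension $n\ge3$. We prove that $(n+1)!\,p_g\le\big(1-\frac{c_n}{m-1}\big)\mu$
with $c_n>0$. The order $1/m$ is optimal, and so is the exponent in the consequence
$\mu-(n+1)!\,p_g\ge c_n\,\mu^{n/(n+1)}$. For an arbitrary isolated complete intersection we obtain the
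Kerner--N\'emethi bound up to the Milnor number of a hyperplane section, again with a multiplicative gap.
Both results come from one inequality, in which the defect is bounded below by the order of the pole of the
second fundamental form along the polar curve.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $(X,0)\subset(\C^N,0)$ be an isolated complete intersection singularity (ICIS) of dimension
$n\ge2$, minimally embedded with codimension $r=N-n\ge1$. Write $\mu$ for its Milnor number, $p_g$ for its
geometric genus and $m$ for its multiplicity. Put
\begin{equation}\label{eq:C}
\cf:=\binom{N-1}{n}\Big/\sum_{k_1+\cdots+k_r=n}\ \prod_{i=1}^r\frac1{(k_i+1)!},
\qquad\text{so that } C_{n,1}=(n+1)!.
\end{equation}
The comparison of $\mu$ with $p_g$ has been organized around two conjectures.

\vspace{2mm}
\noindent{\bf (A)} {\em Durfee's inequality}, \cite{Durfee1978} for $n=2$ and K.~Saito in general:
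if $r=1$ then $(n+1)!\,p_g\le\mu$.\\
{\bf (B)} {\em The corrected inequality}, \cite{KN.a}: if $n\ge3$ then $\cf\,p_g\le\mu$.
\vspace{2mm}

Both constants are approached by homogeneous germs of large degree. The results closest to ours are these:

\vspace{2mm}
\cite{Kollar-Nemethi} and \cite{Enokizono} proved (A) for surfaces under topological conditions on the link,

\cite{KN.a} proved (B) for homogeneous germs,

\cite{KN.b} treated Newton non-degenerate germs with large diagrams,

\cite{LYZ} proved (A) for all $n\ge3$, in the stronger form
\begin{equation}\label{eq:Yau}
\mu-N!\,p_g\ \ge\ (m-1)^N-N!\tbinom mN\qquad(r=1,\ N\ge4),
\end{equation}
and refined it by adding the genera of the generic linear sections. They also report a proof of (A) proposed by Du.

\vspace{2mm}
These correction terms depend only on the generic hyperplane section, hence they can stay bounded while
$\mu\to\infty$. They do not tell us how close to equality (A) can come, or which singularities come close.
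For surface double points much more is true: \cite{Tomari1993} gives $8p_g<\mu$, so there the
{\em constant} improves. We show that it improves in every multiplicity and in every dimension $n\ge3$,
and we determine the order of the improvement.

\subsection{} Let $\mu'$ be the Milnor number of a generic hyperplane section. Let
$m_1:=\mu(C)+m-1$, where $C$ is a generic curve section of $X$. Our main results are as follows.

\vspace{2mm}
\noindent{\bf I.} {\em For each $n\ge3$ there is an explicit $c_n>0$ such that every isolated hypersurface
singularity of dimension $n$ satisfies}
$$(n+1)!\,p_g\le\Big(1-\frac{c_n}{m-1}\Big)\mu .$$
{\em For no $m$ can the factor be replaced by a number smaller than $1-\frac nm$.}

\noindent{\bf II.} {\em For the same singularities $\mu-(n+1)!\,p_g\ge c_n\,\mu^{n/(n+1)}$. The exponent is optimal.}

\noindent{\bf III.} {\em For all $n\ge2$ and $r\ge1$ there is an explicit $c_{n,r}>0$ such that every ICIS satisfies}
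$$\cf\,p_g\le\Big(1-\frac{c_{n,r}}{m_1}\Big)(\mu+\mu').$$
{\em If $r=1$, then $m_1$ can be replaced by $2(m-1)$.}

\noindent{\bf IV.} {\em The spectral genus of \cite{EF} has a gap of the same kind}, see Corollary \ref{cor:spectral}.

\vspace{2mm}
We add a few comments.

\noindent$\bullet$ We do not prove (B) in full. It follows from {\bf III} when
$c_{n,r}\,\mu\ge m_1\mu'$, but for $r\ge2$ we cannot remove $\mu'$ in general. We do not expect the order
$1/m_1$ to be optimal, and the constants $c_n$, $c_{n,r}$ are certainly far from the best ones.

\noindent$\bullet$ The proofs of {\bf III} and {\bf IV} are independent of \cite{LYZ}. In passing from {\bf III} to {\bf I}
we quote (\ref{eq:Yau}), and only for those germs whose Milnor number is at most a constant times $(m-1)^N$.

\noindent$\bullet$ The idea of attacking (A) in characteristic $p$, by applying differential operators to canonical forms,
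is taken from \cite{LYZ}; see there also for Du's use of the Frobenius map.
Lemma \ref{lem:cube} below extends the case $\ell=1$ of the combinatorial inequality of \cite{KN.a} to all convex functions.
The new ingredients are in sections \ref{s:kappa} and \ref{s:proof}.

\subsection{} In \S\ref{s:polar} we attach to $(X,0)$ a positive integer $\kappa$. It is the order of the pole of the second
fundamental form of $X$ along a generic polar curve, summed over the branches. All our results rest on the next statement.

\vspace{2mm}
\noindent{\bf Curvature Inequality.} {\em Set $\ep_N:=\big(2^{3N+1}N!\,(N-1)!\big)^{-1}$. Every ICIS of dimension $n\ge2$ satisfies}
\begin{equation}\label{eq:main}
\cf\,(p_g+\ep_N\,\kappa)\ \le\ \mu+\mu'.
\end{equation}

Statement {\bf III}, with $c_{n,r}=\cf\,\ep_N$, follows from (\ref{eq:main}) and the lower bounds for $\kappa$ in
Theorem \ref{th:kappa}. We prove (\ref{eq:main}) in \S\ref{s:frob} and \S\ref{s:proof}, and we deduce
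{\bf I}, {\bf II} and {\bf IV} in \S\ref{s:hyp}.

\section{The polar curve and the invariant $\kappa$}\label{s:polar}

\subsection{} By finite determinacy we may assume that $X$ is an irreducible affine variety, smooth outside $0$, given near $0$ by
polynomials $f_1,\ldots,f_r$. Let $\cO$ be its local ring at $0$, and $K$ its function field. The letter $\ell$ denotes length.
Let $J$ be the ideal of maximal minors of the Jacobian matrix. We regard the columns of this matrix as linear forms
$$\xi_i=\sum_{l=1}^r(\partial_if_l)\,y_l\qquad(1\le i\le N).$$

Fix a projective resolution $\pi:Y\to X$, an isomorphism over $X\setminus0$, such that $J\cO_Y=\cO_Y(-Z)$ for a divisor
$Z=\sum_Ez_EE$. Here $E$ runs over the exceptional prime divisors, and $v_E$ denotes the order along $E$.
The $\xi_i$ generate a locally free sheaf $\cN\subset\cO_Y^r$ of rank $r$. The surjection $\cO_Y^N\to\cN$ extends the Gauss map to $Y$.
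The bundle $\Lambda=\PP(\cN)$ of rank one quotients is smooth of dimension $N-1$, and the $\xi_i$ generate $\cO_\Lambda(1)$.
Let $\Lambda_E$ be the preimage of $E$, and put
$$\gamma_E:=\big(\cO_\Lambda(1)^{N-2}\cdot\Lambda_E\big)\ge0.$$

From now on the linear coordinates $x_1,\ldots,x_N$ are generic. Then $\xi_2,\ldots,\xi_N$ have no common zero on any $\Lambda_E$, and
$\Gamma:=\{\xi_3=\cdots=\xi_N=0\}$ is a smooth curve which meets $\Lambda_E$ transversally in $\gamma_E$ points.
The maximal minors of the columns $3,\ldots,N$ define the {\em polar curve} $\overline\Gamma\subset X$, which is Cohen--Macaulay.
On $X\setminus0$ these columns have rank at least $r-1$, since a further drop has codimension $2n$.
Thus $\Gamma\to\overline\Gamma$ is finite, and it is an isomorphism outside $0$.

Let $J_0$ be the ideal of maximal minors of the columns $2,\ldots,N$. The L\^e--Greuel formula \cite{Looijenga-book} says that
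\begin{equation}\label{eq:LG}
\mu+\mu'=\ell(\cO/J_0).
\end{equation}
Near the exceptional set $J_0\cO_Y=\cO_Y(-Z)$. Hence, with a general $g\in J_0$,
\begin{equation}\label{eq:zgamma}
\mu+\mu'\le\ell\big(\cO_{\overline\Gamma,0}/(g)\big)=\sum_Ez_E\gamma_E .
\end{equation}

\subsection{}\label{ss:local} Fix $E$. Write $v=v_E$, let $V\subset K$ be the valuation ring and $t$ a uniformizer.
The minor $\Delta$ of the last $r$ columns has $v(\Delta)=z_E$. Let $\zeta_1,\ldots,\zeta_n$ be the derivations of $K$ with
$\zeta_ix_j=\delta_{ij}$ for $j\le n$, and put $\phi_l:=x_{n+l}|_X$. By Cramer's rule $\zeta_i\phi_l\in V$. These functions are affine
coordinates of the Gauss map, and
\begin{equation}\label{eq:xi}
\xi_i=-\sum_l(\zeta_i\phi_l)\,\xi_{n+l}\qquad(i\le n).
\end{equation}
Viewed as vectors in $V^N$, the $\zeta_i$ form a basis of the kernel of the Jacobian matrix.
Let $w=w_E$ be the least integer such that
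\begin{equation}\label{eq:w}
v(\zeta_ig)\ge v(g)-w\qquad\text{for all $g\in K$ and $i\le n$}.
\end{equation}
Equivalently, $w$ is least with all $t^w\zeta_i$ logarithmic along $E$. It is the largest of the exponents considered in
\cite{Hsiang-Pati} for surfaces. Since $\zeta_1x_1=1$, one has $w\ge1$. We define
$$\kappa:=\sum_Ew_E\gamma_E .$$
The next lemma identifies $\kappa$ with the pole order mentioned in the introduction. It fails for curves.

\begin{Lemma}\label{lem:II}
If $\gamma_E>0$, then a general $\C$-linear combination $\zeta$ of $\zeta_1,\ldots,\zeta_n$ satisfies $\min_lv(\zeta^2\phi_l)=-w$.
\end{Lemma}
\begin{proof}
By (\ref{eq:w}) all $\zeta_i\zeta_j\phi_l$ have order at least $-w$. By polarization it suffices to find one of order exactly $-w$.
Suppose there is none. As $\gamma_E>0$, the Gauss map is generically finite on $E$. So $\C(E)$ is finite over the field generated by the
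residues of the $\zeta_j\phi_l$. Therefore $\delta=t^w\zeta_i$ induces the zero derivation of $\C(E)$, and
$$\delta g/g\equiv v(g)\cdot\delta t/t\pmod t\qquad\text{for all }g\in K^*.$$
Take $g=x_j$ with $j\le n$, $j\ne i$. Then $\delta g=0$ and $v(g)>0$, so $\delta t/t\equiv0$.
This holds for each $i$. Thus (\ref{eq:w}) is valid with $w-1$, a contradiction.
\end{proof}

\section{Lower bounds for $\kappa$}\label{s:kappa}

\begin{Theorem}\label{th:kappa}
(a) For every ICIS, $\kappa\ge\dfrac{\mu+\mu'}{m_1}$.

(b) For every hypersurface, $\kappa\ge\dfrac{\mu+\mu'}{2(m-1)}$.
\end{Theorem}

\begin{proof}
{\bf (a)} Let $D\in\C\{x_1,\ldots,x_n\}$ be the norm of $\Delta$ under the finite flat projection $(X,0)\to(\C^n,0)$.
The order of $D$ on the $x_1$-axis is $\ell(\cO/(\Delta,x_2,\ldots,x_n))$, which equals $m_1$ by the L\^e--Greuel formula for the curve section.
So $\zeta_1^{m_1}D$ is a unit, and (\ref{eq:w}) gives $v_E(D)\le m_1w_E$. Since $\Delta$ divides $D$, we get
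$z_E\le m_1w_E$. Now apply (\ref{eq:zgamma}).

\vspace{2mm}
\noindent{\bf (b)} Here $X=\{f=0\}$, $\Lambda=Y$, $\cN=\cO_Y(-Z)$ and $\gamma_E=\cN^{n-1}\cdot E$.
The inequality $z_E\le(m-1)w_E$ can fail, for instance along two nearly parallel sheets.
We show that the divisors where it fails carry at most half of the sum (\ref{eq:zgamma}).

{\bf Step 1.} For $1\le j\le m$ let $d_j$ be the least order along $E$ of a partial derivative of $f$ of order $j$.
Then $d_1=z_E$ and $d_m=0$. Put
$$\rho_E:=\max_{2\le j\le m}\frac{z_E-d_j}{j-1}\ \ge\ \frac{z_E}{m-1},$$
and call $E$ {\em flat} if $w_E<\rho_E$. Set $L=(m-1)!$. For $a\in\C^N$ let $\partial_a$ be the derivative in the direction $a$, and consider
$$\Phi_a:=\sum_{j=2}^m\lambda_j\,(\partial_a^jf)^{\frac L{j-1}}\,(\partial_af)^{L-\frac L{j-1}}\ \in\cO,$$
with general constants $\lambda_j$. For general $a$ and every $E$ one has $v_E(\partial_a^jf)=d_j$, hence
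\begin{equation}\label{eq:Phi}
v_E(\Phi_a)=L(z_E-\rho_E)\le Lz_E .
\end{equation}
The terms of least order in $\Phi_a$ are those whose index $j$ realizes the maximum $\rho_E$.

{\bf Step 2.} Let $E$ be flat, and let $j$ realize the maximum. Let $D^jf$ be the symmetric $j$-linear form of the derivatives of order $j$.
For constant vectors $a_2,\ldots,a_j$ we have
$D^jf(\zeta_i,a_2,\ldots,a_j)=\zeta_i(\partial_{a_2}\cdots\partial_{a_j}f)$. By (\ref{eq:w}), its order is at least
$$d_{j-1}-w_E\ \ge\ z_E-(j-2)\rho_E-w_E\ >\ z_E-(j-1)\rho_E\ =\ d_j .$$
So the reduction of $t^{-d_j}D^jf$ modulo $t$ has $\zeta_1,\ldots,\zeta_n$ in its kernel. These vectors span the kernel of the reduction
of $t^{-z_E}df$. Hence the first form is a non-zero multiple of the $j$-th power of the second. For general $a,b$ this means that
$\partial_a^jf/\partial_b^jf=(\partial_af/\partial_bf)^j$ in $\C(E)$. Since $\frac{jL}{j-1}+L-\frac L{j-1}=2L$ for every $j$, we conclude that
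\begin{equation}\label{eq:double}
\Phi_a/\Phi_b=(\partial_af/\partial_bf)^{2L}\qquad\text{in }\C(E).
\end{equation}

{\bf Step 3.} Let $H_a$ and $R_a$ be the non-exceptional parts of the divisors of $\Phi_a$ and of $\partial_af$ on $Y$.
The $R_a$ move in a base point free system of sections of $\cN$, so $R_a|_E$ and $R_b|_E$ have no common component.
If $E$ is flat, (\ref{eq:double}) gives $H_a|_E-H_b|_E=2L(R_a|_E-R_b|_E)$, whence $H_a|_E\ge2L\,R_a|_E$.
As $\cN|_E$ is nef, the number $H_a\cdot E\cdot\cN^{n-2}$ is non-negative for every $E$, and it is at least $2L\gamma_E$ for flat $E$.
The divisor $H_a+\sum_Ev_E(\Phi_a)E$ is principal. Intersecting it with $Z\cdot\cN^{n-2}$ and using (\ref{eq:Phi}) we get
$$2L\sum_{E\text{ flat}}z_E\gamma_E\ \le\ H_a\cdot Z\cdot\cN^{n-2}\ =\ \sum_Ev_E(\Phi_a)\gamma_E\ \le\ L\sum_Ez_E\gamma_E .$$
Thus the divisors which are not flat carry at least half of $\sum z_E\gamma_E$. For them $w_E\ge\rho_E\ge z_E/(m-1)$,
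and (\ref{eq:zgamma}) finishes the proof.
\end{proof}

\section{The inequality $\cf\,p_g\le\mu+\mu'$}\label{s:frob}

\subsection{} We spread out all the data of \S\ref{s:polar} over a finitely generated subring of $\C$. We invert finitely many elements, and pass to a
geometric fiber of characteristic $p\gg0$, keeping the notation. By generic flatness the numbers $z_E$, $w_E$, $\gamma_E$,
the conclusion of Lemma \ref{lem:II}, the stated properties of $\Gamma$, and the Hilbert--Samuel functions of finitely many prescribed ideals
are preserved. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $p\to\infty$.

Let $S$ be the local ring of affine $N$-space at $0$, let $I=(f_1,\ldots,f_r)$ and $\ff=f_1\cdots f_r$.
Each $u\in S$ is uniquely of the form
\begin{equation}\label{eq:expand}
u=\sum_{0\le\beta_i<p}g_\beta^p\,x^\beta,\qquad g_\beta\in S.
\end{equation}
For an ideal $\fa\subset S$, let $\fa^{[p]}$ be the ideal generated by the $p$-th powers of its elements. Then $u\in\fa^{[p]}$ if and only if all
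$g_\beta\in\fa$. The ideal $\fa^{[p]}$ is stable under the $\partial_i$, and $\ell(S/\fa^{[p]})=p^N\ell(S/\fa)$.

Define the ideal $\fq\supset I$ by $\pi_*\omega_Y=\fq\,\omega_X$. Then $\ell(S/\fq)=p_g$. Write $T(u)=g_{(p-1,\ldots,p-1)}$.
When $\omega_X$ is trivialized by the residue form, its Cartier operator is $g\mapsto T(\ff^{p-1}g)$, cf.\ \cite{Fedder1983}.
This operator preserves the forms that are regular on $Y$. Since $g_\beta=T(x^{p-1-\beta}u)$ in (\ref{eq:expand}), it follows that
$\ff^{p-1}\fq\subset\fq^{[p]}$. Consequently
$$F:=I^{[p]}+\big(\partial^\alpha(g\,\ff^{p-1})\ :\ g\in\fq,\ |\alpha|\le r(p-1)\big)\ \subset\ \fq^{[p]},$$
and
\begin{equation}\label{eq:split}
\ell(S/F)=p^N\,p_g+\ell(\fq^{[p]}/F).
\end{equation}

\begin{Proposition}\label{prop:F}
For each $\ep>0$ the model can be chosen so that
$$\ell(S/F)\le p^N\Big(\frac{\mu+\mu'}{\cf}+\ep\Big)\qquad\text{for }p\gg0.$$
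\end{Proposition}

The constant $\cf$ enters through the next lemma. We write $|a|=a_1+\cdots+a_r$.

\begin{Lemma}\label{lem:cube}
Let $W$ be a continuous convex function on $\{a\in\mathbb R^r_{\ge0}:|a|=k\}$, where $0<k<r$.
Then its mean over the subset $\{\max_la_l\le1\}$ is at most its mean over the whole simplex.
\end{Lemma}
\begin{proof}
We may assume that $W$ is symmetric, and work in the chamber $a_1\ge\cdots\ge a_r$. Put $a_{r+1}=0$, $u_l=l(a_l-a_{l+1})$ and
$U_l=u_1+\cdots+u_l$. Under this linear change the uniform measure becomes the law of the order statistics
$U_1\le\cdots\le U_{r-1}$ of $r-1$ independent uniform variables on $[0,k]$, and $U_r=k$. We have
$a_1+\cdots+a_i=\sum_lu_l\min(1,i/l)$. By Abel summation this is non-decreasing in each $U_l$.
A symmetric convex function is monotone for majorization \cite{HLP}. Hence both $W$ and $a_1$ are non-decreasing functions of the
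independent variables. By the inequality of \cite{Harris1960}, conditioning on $a_1\le1$ does not increase the mean of $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
{\bf Step 1.} This step is in characteristic zero. Let $M^k\subset\cO[y]_k$ be the module generated by the monomials of degree $k$ in
$\xi_2,\ldots,\xi_N$. As $M^1$ has $n+r-1$ generators and $\cO$ is Cohen--Macaulay, its Buchsbaum--Rim multiplicity equals $\ell(\cO/J_0)$,
see \cite{Buchsbaum-Rim}. By (\ref{eq:LG}),
\begin{equation}\label{eq:BR}
\ell\big(\cO[y]_k/M^k\big)\sim(\mu+\mu')\,\frac{k^{N-1}}{(N-1)!}\qquad(k\to\infty).
\end{equation}
For $a\in\mathbb N^r$ let $I_a$ be the ideal of those $g\in\cO$ for which $M^{|a|}$ contains an element
$g\,y^a+(\text{lexicographically smaller terms})$. The left side of (\ref{eq:BR}) is $\sum_{|a|=k}\ell(\cO/I_a)$. Moreover,
$$J_0^{|a|}\subset I_a,\qquad I_aI_b\subset I_{a+b},\qquad I_{a+b}\subset I_a .$$
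The first inclusion is Cramer's rule, and the last one is obtained by applying $\partial_y^b$.
By \cite{Cutkosky2014} the limits
$$W(a):=\lim_{j\to\infty}\frac{\ell(\cO/I_{ja})}{j^n}=\lim_{j\to\infty}\frac{e(I_{ja})}{n!\,j^n}$$
exist and agree. By the Minkowski inequality for multiplicities \cite{Teissier1977,Rees-Sharp}, $W^{1/n}$ is subadditive.
It is also monotone and homogeneous of degree one. So $W$ extends to a continuous convex function on $\mathbb R_{\ge0}^r$, homogeneous of degree $n$.

By monotonicity $\liminf_kk^{-n}\ell(\cO/I_{\lfloor ka\rfloor})\ge W(a)$ for $a\in\mathbb R^r_{>0}$.
Fatou's lemma and (\ref{eq:BR}) give $\int_{|a|\le1}W\le(\mu+\mu')/N!$.
If $\overline W$ is the mean of $W$ on $\{|a|=1\}$, this integral equals $\overline W/(N\,(r-1)!)$. Hence
$n!\binom{N-1}n\overline W\le\mu+\mu'$. Applying Lemma \ref{lem:cube} on each slice, we find
\begin{equation}\label{eq:cube}
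\int_{[0,1]^r}W\ \le\ \overline W\int_{[0,1]^r}|a|^n\,da\ =\ n!\,\overline W\sum_{k_1+\cdots+k_r=n}\prod_i\frac1{(k_i+1)!}\ \le\ \frac{\mu+\mu'}{\cf}.
\end{equation}

{\bf Step 2.} Now we work in characteristic $p$. Order the vectors $a\in\{0,\ldots,p-1\}^r$ first by $|a|$, then lexicographically.
Adjoining the products $\prod_lf_l^{p-1-a_l}$ in this order gives a filtration of $S/I^{[p]}$ whose successive quotients are isomorphic to $\cO$.
The ideal $F$ induces ideals $F_a\subset\cO$, and $\ell(S/F)=\sum_a\ell(\cO/F_a)$.
Multiplication by the $f_l$ shows that $F_b\subset F_a$ if $a\le b$ componentwise.

Modulo $I^{r(p-1)-|\alpha|+1}$, the element $\partial^\alpha(g\,\ff^{p-1})$ is obtained from $g\,\xi^\alpha$ by the substitution
$y^a\mapsto(-1)^{|a|}a!\prod_lf_l^{p-1-a_l}$, where $y^a\mapsto0$ if some $a_l\ge p$. Therefore $F_a$ contains the leading coefficient of each element of
$\fq M^{|a|}$ with leading monomial $y^a$. In particular $F_a\supset\fq J_0^{rp}$, so $\ell(\cO/F_a)=O(p^n)$ uniformly in $a$.

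Fix a large integer $j$. Choose $i$ such that $e(I_{ib})\le n!\,i^n(W(b)+1)$ for all $b\in\{1,\ldots,j-1\}^r$.
Include in the model these finitely many ideals, together with elements of $M^{i|b|}$ realizing their generators.
With $s=\lceil p/(ij)\rceil$ and $p\gg0$, all entries of $sib$ are less than $p$, and $F_{sib}\supset\fq I_{ib}^s$. Thus
$$\ell(\cO/F_a)\le(p/j)^n\,(W(b)+1)+o(p^n)\qquad\text{if }\ \tfrac pj(b_l-1)\le a_l<\tfrac pjb_l\ \text{ for all }l.$$
At most $rp^r/j$ vectors $a$ are not covered by these boxes. Hence
$$\limsup_p\,p^{-N}\ell(S/F)\le j^{-r}\sum_bW(b/j)+B/j,$$
with $B$ independent of $j$. The right side tends to $\int_{[0,1]^r}W$ as $j\to\infty$, and (\ref{eq:cube}) applies.
\end{proof}

\section{Proof of the Curvature Inequality}\label{s:proof}

We stay in characteristic $p\gg0$. For $g\in S$ we write $v_E(g)$ for the order of $g|_X$. Consider the ideal of finite colength
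$$\fa:=\{g\in\fq\ :\ v_E(g)\ge z_E-w_E/4\ \text{ for all }E\}.$$

\begin{Theorem}\label{th:two}
(a) \ $\ell(\fq^{[p]}/F)\ge(1-o(1))\,\dfrac{(p/4)^N}{N!}\;\ell(\fq/\fa)$.

(b) \ $\ell(\fq/\fa)\ge(1-o(1))\,\dfrac{\kappa}{2^{N+1}(N-1)!}$.

(c) \ (a) and (b) imply the Curvature Inequality.
\end{Theorem}

Both (a) and (b) use the following coordinates along $X$. Fix $E$, use the notation of \S\ref{ss:local}, and write $z=z_E$.
The completion of $S$ at the prime $I$ is $K[[s_1,\ldots,s_r]]$. Here $K$ is the coefficient field containing $x_1,\ldots,x_n$, and $s_l=x_{n+l}-\phi_l$.
In this ring
\begin{equation}\label{eq:der}
\partial_{n+l}=\partial_{s_l},\qquad\partial_i=\zeta_i-\sum_l(\zeta_i\phi_l)\,\partial_{s_l}\quad(i\le n),
\end{equation}
where $\zeta_i$ acts on the coefficients. The quotient by $I^{[p]}$ is $P:=K[s]/(s_1^p,\ldots,s_r^p)$.
By Taylor's formula, the image of $S$ in $P$ has coefficients in $V$. A linear change of the $s_l$ multiplies the socle element
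$(s_1\cdots s_r)^{p-1}$ by the $(p-1)$-st power of its determinant. Hence
\begin{equation}\label{eq:socle}
\ff^{p-1}=\Delta^{p-1}(s_1\cdots s_r)^{p-1}\qquad\text{in }P.
\end{equation}

\begin{proof}
{\bf (a)} \ {\bf Step 1.} We claim that
\begin{equation}\label{eq:A}
v_E(\partial^\beta u)\ge(p-1)z-|\beta|w\qquad\text{for all $u\in F$ and all $\beta$}.
\end{equation}
Give $\sum u_bs^b\in P$ the weight $\min_b\,(v(u_b)+|b|w)$. The elements of $S$ have non-negative weight.
By (\ref{eq:socle}), $\ff^{p-1}$ has weight $(p-1)z+r(p-1)w$. By (\ref{eq:w}) and (\ref{eq:der}), each $\partial_i$ lowers the weight by at most $w$.
So $u$ has weight at least $(p-1)z$, and $\partial^\beta u$ has weight at least $(p-1)z-|\beta|w$. Setting $s=0$ gives (\ref{eq:A}).

{\bf Step 2.} Join $\fq$ to $\fa$ by a chain of ideals $\fq=\fa_0\supset\fa_1\supset\cdots$, raising one order at a time. That is, for each $i$ there are a divisor
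$E$ and an integer $b<z_E-w_E/4$ such that $v_E\ge b$ on $\fa_i$, and $\fa_{i+1}=\{g\in\fa_i:v_E(g)>b\}$.

Let $u\in F\cap\fa_i^{[p]}$, written as in (\ref{eq:expand}), and let $|\beta|\le p/4$. Since $z-w/4\ge b+1/4$, (\ref{eq:A}) gives
$v_E(\partial^\beta u)\ge pb+p/4-z>pb$ once $p>4z$. On the other hand, all the $x_j$ vanish on $E$, so
$v_E(\partial^\beta u-\beta!\,g_\beta^p)>pb$. Therefore $g_\beta\in\fa_{i+1}$.

Under (\ref{eq:expand}) the quotient $\fa_i^{[p]}/\fa_{i+1}^{[p]}$ is a sum of $p^N$ copies of $\fa_i/\fa_{i+1}$. We have shown that the image of
$F\cap\fa_i^{[p]}$ has zero component in the copies with $|\beta|\le p/4$. Their number is $(1+o(1))(p/4)^N/N!$. Summation over $i$ proves (a).

\vspace{2mm}
\noindent{\bf (b)} \ Put $j=(p-1)/2$ and $A=\lfloor(p-2)/4\rfloor$.

{\bf Step 1.} Suppose that $k\le j$, that $g_\alpha\in S$, and that
$$u=\sum_{|\alpha|\le k}\partial^\alpha(g_\alpha\ff^{p-1})\in\fa^{[p]} .$$
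We claim that the section $\sigma=\sum_{|\alpha|=k}g_\alpha\xi^\alpha$ of $\cO_\Lambda(k)$ vanishes on the divisor
$$D:=A\sum_{\gamma_E>0}w_E\Lambda_E .$$

Fix $E$ with $\gamma_E>0$. Using (\ref{eq:xi}), write $\sigma$ as a form in $\xi_{n+1},\ldots,\xi_N$ with coefficients $\sigma_a\in V$.
We must show that $v(\sigma_a)\ge Aw$ for all $a$. By (\ref{eq:der}) and (\ref{eq:socle}), the image of $u$ in $P$ has no terms of degree less than
$r(p-1)-k$, and its part of this degree is
$$U=\Delta^{p-1}\,\sigma(\partial_s)\,(s_1\cdots s_r)^{p-1}.$$

Take $\zeta$ as in Lemma \ref{lem:II}, viewed as a vector in $V^N$. Restriction to the tangent line, $h\mapsto h(x+\tau\zeta)$,
is a ring homomorphism $\theta:S\to V[\tau]/(\tau^p)$. It sends $g^p$ to $(g|_X)^p$. So all coefficients of an element of $\theta(\fa^{[p]})$
have order at least $p(z-w/4)$. The map $\theta$ extends to $P\to K[\tau]/(\tau^p)$, it is the identity on $K$ modulo $\tau$, and
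$$\theta(s_l)=-\tfrac12\,t^{-w}\eta_l\,\tau^2+\cdots,\qquad\text{where }\ \eta:=t^w(\zeta^2\phi_l)_l\in V^r\setminus tV^r .$$
Let $|\beta|=r(p-1)-k-j$. Then $\partial_s^\beta u$ belongs to $\fa^{[p]}$, and its image in $P$ begins with the form $\partial_s^\beta U$ of degree $j$.
The coefficient of $\tau^{2j}=\tau^{p-1}$ in $\theta(\partial_s^\beta u)$ is $(-\frac12t^{-w})^j\,(\partial_s^\beta U)(\eta)$. Hence
\begin{equation}\label{eq:B}
v\big((\partial_s^\beta U)(\eta)\big)\ge p(z-w/4)+jw\qquad\text{for all such }\beta .
\end{equation}
Both (\ref{eq:B}) and the desired conclusion are invariant under $GL_r(V)$, so we may assume that $\eta=(0,\ldots,0,1)$.
Given $a$ with $|a|=k$, take $\beta_l=p-1-a_l$ for $l<r$, and $\beta_r=j-a_r\ge0$. Then $(\partial_s^\beta U)(\eta)$ is a unit times
$\Delta^{p-1}\sigma_a$. Thus
$$v(\sigma_a)\ge p(z-w/4)+jw-(p-1)z=z+\tfrac{p-2}4\,w\ge Aw,$$
and the claim is proved.

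{\bf Step 2.} The scheme $D$ is projective and Cohen--Macaulay of pure dimension $N-2$. Consider the morphism
$\psi=(\xi_2:\cdots:\xi_N):D\to\PP^{N-2}$. Its fiber over $(1:0:\cdots:0)$ is $\Gamma\cap D$, of length $A\kappa$.
So $\psi$ is finite and flat over a neighbourhood of this point.

The codimension of the image of $\fq$ in $H^0(\cO_{\Gamma\cap D})$ is at most the codimension of $\fq\cO_{\overline\Gamma,0}$ in the normalization of
$\cO_{\overline\Gamma,0}$, which is finite and independent of $p$. Hence there are $g_1,\ldots,g_\delta\in\fq$, with $\delta=A\kappa-O(1)$,
whose images are linearly independent. By Nakayama's lemma they are part of a local basis of $\psi_*\cO_D$.
Therefore, for each $k$, the sections $g_i\,\xi^\alpha$ with $\alpha_1=0$ and $|\alpha|=k$ are linearly independent on $D$.

By Step 1, applied to the highest order occurring in a linear relation, the elements
$$\partial^\alpha(g_i\,\ff^{p-1})\in\fq^{[p]}\qquad(1\le i\le\delta,\ \ \alpha_1=0,\ \ |\alpha|\le j)$$
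are linearly independent modulo $\fa^{[p]}$. Consequently
$$p^N\ell(\fq/\fa)=\ell(\fq^{[p]}/\fa^{[p]})\ge\delta\binom{j+N-1}{N-1}=(1-o(1))\,\frac{p\,\kappa}4\cdot\frac{(p/2)^{N-1}}{(N-1)!}.$$

\vspace{2mm}
\noindent{\bf (c)} \ By (a) and (b), $\ell(\fq^{[p]}/F)\ge(1-o(1))\,p^N\ep_N\kappa$. Insert this in (\ref{eq:split}) and use Proposition \ref{prop:F}.
Letting $p\to\infty$ we obtain $p_g+\ep_N\kappa\le(\mu+\mu')/\cf+\ep$ for every $\ep>0$. This is (\ref{eq:main}).
\end{proof}

\section{The hypersurface case}\label{s:hyp}

Let $r=1$, so $N=n+1$, and put $b_N:=N!\,\ep_N/2=\big(2^{3N+2}(N-1)!\big)^{-1}$. By (\ref{eq:main}) and Theorem \ref{th:kappa}(b),
\begin{equation}\label{eq:hyp}
N!\,p_g\le\Big(1-\frac{b_N}{m-1}\Big)(\mu+\mu')\qquad(N\ge3).
\end{equation}
Recall that the Milnor numbers of the generic linear sections form a log-convex sequence \cite{Teissier1977}. In particular
\begin{equation}\label{eq:Teissier}
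m-1\le\mu^{1/N}\le\mu/\mu' .
\end{equation}

\begin{Theorem}\label{th:hyp}
Let $n\ge3$ and $c_n:=(b_N/2)^N$. Then
$$\mu-N!\,p_g\ \ge\ \frac{c_n\,\mu}{m-1}\ \ge\ c_n\,\mu^{n/(n+1)} .$$
\end{Theorem}
\begin{proof}
Put $x=m-1$. The second inequality follows from (\ref{eq:Teissier}).
If $\mu'\le b_N\mu/(2x)$, then (\ref{eq:hyp}) gives $\mu-N!\,p_g\ge b_N\mu/(2x)$, which suffices.

Otherwise (\ref{eq:Teissier}) gives $\mu<(2x/b_N)^N$, that is, $c_n\mu<x^N$. We claim that the right side of (\ref{eq:Yau}) is at least $x^{N-1}$.
If $m<N$ it equals $x^N$. If $m\ge N\ge4$, then $N!\binom mN=(x+1)x(x-1)(x-2)\cdots\le x^{N-1}(x-2)$.
Hence $\mu-N!\,p_g\ge x^{N-1}>c_n\mu/x$.
\end{proof}

The next examples complete the proofs of {\bf I} and {\bf II}.

\begin{Example}
(a) For $x_1^m+x_2^d+\cdots+x_N^d$ with $d\ge m$ one has $\mu=(m-1)(d-1)^n$. The genus $p_g$ is the number of positive integer points with
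$\beta_1/m+(\beta_2+\cdots+\beta_N)/d\le1$. Therefore
$$\lim_{d\to\infty}\frac{N!\,p_g}\mu=\frac N{m-1}\sum_{i=1}^{m-1}\Big(\frac im\Big)^n\ge\Big(1-\frac1m\Big)^n\ge1-\frac nm .$$
So for $n\ge3$ the supremum of $N!\,p_g/\mu$ in multiplicity $m$ lies between $1-\frac nm$ and $1-\frac{c_n}{m-1}$.

(b) A homogeneous germ of degree $m$ has $\mu=(m-1)^N$ and $p_g=\binom mN$. For $N\ge4$ this gives
$\mu-N!\,p_g\sim\frac{N(N-3)}2\,\mu^{n/(n+1)}$ as $m\to\infty$. For $N=3$ it gives $\mu-6p_g=m-1$, so Theorem \ref{th:hyp} does not extend to surfaces.
For surfaces of fixed multiplicity, (\ref{eq:hyp}) and (\ref{eq:Teissier}) still give $\limsup_{\mu\to\infty}6p_g/\mu\le1-\frac{b_3}{m-1}$.
\end{Example}

Finally, let $\alpha_1,\ldots,\alpha_\mu\in(0,N)$ be the spectral numbers of a function $f$ with an isolated critical point in $\C^N$.
Its spectral genus is $\widetilde p_g=\sum_{\alpha_i<1}(1-\alpha_i)$. The bound $(N+1)!\,\widetilde p_g<\mu$ was conjectured in \cite{EF}, and
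proved for $N\ge3$ in \cite{LYZ}. The suspension argument of \cite{EF} turns (\ref{eq:hyp}) into a gap for it.

\begin{Corollary}\label{cor:spectral}
If $N\ge2$ and $f$ has multiplicity $m$, then $(N+1)!\,\widetilde p_g\le\big(1-\frac{b_{N+1}}{m-1}\big)\mu$.
\end{Corollary}
\begin{proof}
For $k\ge m$ the germ $h=f+x_{N+1}^{k+1}$ has multiplicity $m$ and Milnor number $k\mu$. Moreover $\mu'(h)\le\mu$, since $f$ is a hyperplane section of $h$.
By \cite{Saito1981} and the Thom--Sebastiani formula, $p_g(h)$ counts the pairs $(i,l)$ with $1\le l\le k$ and $\alpha_i+\frac l{k+1}\le1$.
So $p_g(h)/k\to\widetilde p_g$. Apply (\ref{eq:hyp}) to $h$, divide by $k$, and let $k\to\infty$.
\end{proof}

\end{document}
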